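\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Krank}{\mathrm{K\text{-}rank}}
\newcommand{\inner}[1]{\langle #1 \rangle}

\title{A short proof of the rigidity criterion for nonnegative matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonnegative matrix factorization identifies the parameters of a model only
when it is unique up to scalings and permutations. Krone and Kubjas approached
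this question through rigidity theory. Their main theorem says that
infinitesimal rigidity implies local rigidity, and that the converse holds
whenever a matrix built from the zeros of the factors has maximal Kruskal rank.
We give a short proof that uses no polyhedral geometry: solving one system of
linear equations turns a nontrivial infinitesimal motion into an explicit curve
of strictly positive factorizations. The same curve handles completely positive
factorizations. We also give short proofs of their necessary condition for
uniqueness and of their extension from local to global rigidity.
\end{abstract}

\section{Introduction}

A size-$r$ nonnegative factorization of a matrix $M$ is a pair
$A\in\R^{m\times r}_{\geq0}$, $B\in\R^{r\times n}_{\geq0}$ with $M=AB$. In
applications such as the image analysis of Lee and Seung~\cite{LS}, the columns
of $A$ are read as the parts from which the data are assembled, so one wants to
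know whether $M$ determines them. The parts can always be rescaled and
reordered, and uniqueness is understood modulo these operations. We work
throughout in the case where $M$ has rank $r$.

Donoho and Stodden~\cite{DS} obtained a sufficient condition for uniqueness
based on separability, and Laurberg et al.~\cite{Lau} found a necessary
condition on the supports of the factors. Krone and Kubjas~\cite{KK} brought in
the notions of infinitesimal, local and global rigidity, following the
treatment of matrix completion by Singer and Cucuringu~\cite{SC}. Since then,
Gillis and Rajk\'o~\cite{GR} have studied the uniqueness of individual columns,
Dawson et al.~\cite{DHKM} have carried the rigidity approach over to positive
semidefinite factorizations, and Wang and Yuan~\cite{WY} have given an exact
algorithm for deciding uniqueness.

Our goal is a simpler proof of the main theorem of Krone and
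Kubjas~\cite[Propositions~4.2 and~4.8]{KK}, which is their analogue of a theorem
of Asimow and Roth~\cite{AR} on bar and joint frameworks. Each of the $c$ zeros
of $(A,B)$ imposes a linear inequality on infinitesimal motions, and the
coefficient vectors of these inequalities are the columns of a matrix
$Z_{(A,B)}$. The theorem states that an infinitesimally rigid factorization is
locally rigid, and that the converse holds if $Z_{(A,B)}$ has Kruskal rank
$\min(c,r^2-r)$ (Theorem~\ref{thm:main}).

The substance lies in the converse, and the only earlier proof of it that we
know is the one in~\cite{KK}. That proof studies the cone of all infinitesimal
motions. It starts from the fact that a motion satisfying every inequality
strictly leads to new factorizations. By taking conic combinations, it deduces
that in the locally rigid case some inequality is an equality on the whole
cone. It then passes to the dual cone, bounds the dimension of its lineality
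space from both sides, and counts the generators needed to span that space
positively. We keep only the Taylor expansion behind the first of these steps,
and we look at a single motion $D$. The columns of $Z_{(A,B)}$ orthogonal to
$D$ lie in a hyperplane, so the hypothesis makes them independent. Hence some
matrix $E$ has inner product $1$ with each of them, and the change of basis
\[
  C=\exp(t^2D+t^3E)
\]
makes both factors strictly positive for small $t>0$. This is the entire
argument. It needs no cone duality, lineality spaces or positive spanning sets,
and it exhibits the competing factorizations by a formula.

The ingredients have classical counterparts. Treating separately the constraints
on which a given motion vanishes is an idea from the work of Roth and
Whiteley~\cite{RW} on tensegrity frameworks in general position. Obtaining a
strictly feasible direction from independent gradients is standard in nonlinear
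programming, where it verifies the condition of Mangasarian and
Fromovitz~\cite{MF}. The implication from infinitesimal to local rigidity is
presented in~\cite{KK} as a consequence of the definition; we write out the
usual limiting argument from rigidity theory (compare~\cite{CW}). No result of
these papers is used in our proofs.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:inf} describes
infinitesimal rigidity and the zeros that it forces. Section~\ref{sec:local}
contains the main theorem and the results on global rigidity, and
Section~\ref{sec:cp} treats completely positive factorizations. The proof of
the main theorem consists of Propositions~\ref{prop:limit} and~\ref{prop:curve},
which rely only on the setup preceding Remark~\ref{rem:cone}.

\section{Preliminaries}\label{sec:prelim}

Fix a size-$r$ nonnegative factorization $(A,B)$ of a matrix $M$ of rank $r$.
We assume $r\geq2$, since for $r=1$ all the rigidity properties below hold
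trivially. Both factors have rank $r$, so $A$ has a left inverse $A^+$ and $B$
has a right inverse $B^+$.

If $M=A'B'$ is any factorization of size $r$, then $A'$, $M$ and $A$ have the
same column span. Therefore
\[
  (A',B')=(AC,\,C^{-1}B)
\]
for a unique invertible matrix $C$, namely $C=A^+A'$. This correspondence is
continuous in both directions, and $(A,B)$ corresponds to the identity $I$. We
call an invertible matrix $C$ \emph{feasible} if $AC\geq0$ and $C^{-1}B\geq0$
entrywise. Permuting the columns of $C$ or scaling them by positive numbers
preserves feasibility.

We write $\inner{X,Y}=\sum_{i,j}X_{ij}Y_{ij}$, and $e_1,\dots,e_r$ for the
standard basis of $\R^r$. The \emph{Kruskal rank} $\Krank(Z)$ of a matrix $Z$
with $c$ columns is the largest $k\leq c$ for which every choice of $k$ columns
is linearly independent.

\section{Infinitesimally rigid factorizations}\label{sec:inf}

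All definitions of rigidity in this paper are those of~\cite{KK}. An
\emph{infinitesimal motion} of $(A,B)$ is a pair $(\dot A,\dot B)$ such that
$\dot AB+A\dot B=0$ and $(A+t\dot A,B+t\dot B)$ is nonnegative for all small
$t>0$. The solutions of the equation are the pairs $(AD,-DB)$ with
$D\in\R^{r\times r}$. Indeed, multiplying by $B^+$ gives $\dot A=AD$ with
$D=-\dot BB^+$, and then $A(DB+\dot B)=0$ gives $\dot B=-DB$.

\begin{definition}
The factorization $(A,B)$ is \emph{infinitesimally rigid} if $D$ is diagonal
for every infinitesimal motion $(AD,-DB)$.
\end{definition}

Nonnegativity restricts a motion only at the zeros of $A$ and $B$. Number these
zeros $1,\dots,c$. Let $a_i^T$ be the $i$th row of $A$ and $b_j$ the $j$th
column of $B$. Put $z_k=a_ie_j^T$ if the $k$th zero is $A_{ij}$, and
$z_k=-e_ib_j^T$ if it is $B_{ij}$. Then for every $D\in\R^{r\times r}$,
\begin{equation}\label{eq:entry}
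  \inner{z_k,D}\ \text{ is the entry of $(AD,-DB)$ at the position of the $k$th zero.}
\end{equation}
The matrix $Z_{(A,B)}$ has $z_1,\dots,z_c$, read as vectors, for its columns.
The only diagonal entry of $z_k$ that could be nonzero is $A_{ij}$ or
$-B_{ij}$, which vanishes. Hence all $z_k$ lie in the space
\[
  V=\{D\in\R^{r\times r} : D_{11}=\dots=D_{rr}=0\},\qquad d:=\dim V=r^2-r,
\]
and $\Krank(Z_{(A,B)})\leq\min(c,d)$. Since $\inner{z_k,D}$ does not depend on
the diagonal of $D$, the factorization fails to be infinitesimally rigid
exactly when there is a matrix $D$ with
\begin{equation}\label{eq:flex}
  D\in V\setminus\{0\},\qquad \inner{z_k,D}\geq0\quad\text{for }k=1,\dots,c.
\end{equation}

\begin{remark}\label{rem:cone}
By Farkas' lemma, a finitely generated cone in $V$ differs from $V$ if and only
if it lies in a closed linear half-space. So \eqref{eq:flex} has no solution if
and only if the $z_k$ generate $V$ as a cone. This is the characterization
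in~\cite[Proposition~3.3]{KK}. We will not need it.
\end{remark}

The combinatorial conditions of~\cite[Theorem~3.4]{KK} can be read directly
from~\eqref{eq:flex}. The first of them and its proof go back to~\cite{Lau}.

\begin{theorem}\label{thm:zeros}
Let $(A,B)$ be infinitesimally rigid.
\begin{itemize}
\item[(i)] No column of $A$ has its support inside the support of another
column, and the same holds for the rows of $B$.
\item[(ii)] Any $c-1$ of $z_1,\dots,z_c$ span $V$. In particular,
$c\geq r^2-r+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $i\neq j$. If column $i$ of $A$ vanishes wherever column $j$ does, take
$D=-e_ie_j^T$. Then $AD$ vanishes at the zeros of $A$ and $-DB\geq0$, so $D$
solves~\eqref{eq:flex}. If row $j$ of $B$ vanishes wherever row $i$ does, then
$D=e_ie_j^T$ solves~\eqref{eq:flex} in the same way. This proves (i), and shows
that $c\geq1$.

If the $z_k$ with $k\neq l$ do not span $V$, some nonzero $D\in V$ is
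orthogonal to all of them. Then $D$ or $-D$ solves~\eqref{eq:flex}, according
to the sign of $\inner{z_l,D}$. This proves (ii).
\end{proof}

\section{Locally rigid factorizations}\label{sec:local}

\subsection{Definition and a sufficient condition}

\begin{definition}
The factorization $(A,B)$ is \emph{locally rigid} if every feasible matrix in
some neighborhood of $I$ is diagonal, that is, if all nearby nonnegative
factorizations of $M$ are rescalings of $(A,B)$.
\end{definition}

\begin{proposition}\label{prop:limit}
If $(A,B)$ is not locally rigid, then \eqref{eq:flex} has a solution.
\end{proposition}

\begin{proof}
Take a sequence of nondiagonal feasible matrices $C_s\to I$. After dividing
each column by its diagonal entry, which tends to $1$, we may assume that
$C_s=I+D_s$ with $D_s\in V\setminus\{0\}$. The pair
\[
  (AC_s,\,C_s^{-1}B)-(A,B)=(AD_s,\,-D_sC_s^{-1}B)
\]
is nonnegative at the zeros of $(A,B)$. Divide it by $\|D_s\|$ and pass to a
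subsequence along which $D_s/\|D_s\|$ tends to some $D\in V$ of norm one. The
limit $(AD,-DB)$ is nonnegative at the same positions, so $D$
solves~\eqref{eq:flex}.
\end{proof}

\subsection{When does an infinitesimal motion give new factorizations?}

\begin{proposition}\label{prop:curve}
Suppose that $\Krank(Z_{(A,B)})=\min(c,d)$ and that $D$ solves~\eqref{eq:flex}.
Then there is $E\in V$ such that, for all small $t>0$, the matrix
$C=\exp(t^2D+t^3E)$ is not diagonal and both $AC$ and $C^{-1}B$ are strictly
positive.
\end{proposition}

\begin{proof}
Let $T=\{k:\inner{z_k,D}=0\}$. By hypothesis, every subfamily of
$z_1,\dots,z_c$ with at most $d$ members is linearly independent. The $z_k$
with $k\in T$ lie in a hyperplane of $V$, so there are fewer than $d$ of them,
and hence they are independent. We can therefore choose $E\in V$ with
\[
  \inner{z_k,E}=1\quad\text{for all }k\in T.
\]
We have $C^{\pm1}=I\pm(t^2D+t^3E)+O(t^4)$. By~\eqref{eq:entry}, the entry of
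$(AC,C^{-1}B)$ at the $k$th zero is
\[
  t^2\inner{z_k,D}+t^3\inner{z_k,E}+O(t^4).
\]
Its leading term is $t^2\inner{z_k,D}>0$ if $k\notin T$, and $t^3$ if $k\in T$.
So it is positive for small $t>0$. The positive entries of $(A,B)$ stay
positive by continuity. Finally, $C$ is not diagonal for small $t>0$, because
$(C-I)/t^2\to D$.
\end{proof}

The two propositions give the theorem of Krone and Kubjas.

\begin{theorem}\label{thm:main}
Let $(A,B)$ be a size-$r$ nonnegative factorization of a rank-$r$ matrix, with
$c$ zeros in total. If it is infinitesimally rigid, then it is locally rigid.
Conversely, if it is locally rigid and $\Krank(Z_{(A,B)})=\min(c,r^2-r)$, then
it is infinitesimally rigid.
\end{theorem}

\begin{proof}
The first claim is the contrapositive of Proposition~\ref{prop:limit}. For the
second, a solution of~\eqref{eq:flex} would give nondiagonal feasible matrices
arbitrarily close to $I$ by Proposition~\ref{prop:curve}.
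\end{proof}

The abstract of~\cite{KK} summarizes this result in words which suggest that
infinitesimal rigidity also forces maximal Kruskal rank. That implication is
not part of~\cite[Propositions~4.2 and~4.8]{KK}. It is true when $c=r^2-r+1$,
since any $d$ of the $z_k$ then form a basis by Theorem~\ref{thm:zeros}(ii). In
general it fails, so it cannot be added to Theorem~\ref{thm:main}.

\begin{example}
Let $A=B=I$. The $z_k$ are the $2d$ matrices $\pm e_ie_j^T$ with $i\neq j$.
Thus \eqref{eq:flex} has no solution, while $\Krank(Z_{(A,B)})=1<d$.
\end{example}

\subsection{Global rigidity}

\begin{definition}
The factorization $(A,B)$ is \emph{globally rigid} if every feasible matrix is
a permutation matrix with positively scaled columns.
\end{definition}

This is uniqueness in the sense of the introduction. It implies local rigidity,
because a scaled permutation matrix close to $I$ is diagonal. We obtain the
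necessary condition for uniqueness in~\cite[Corollary~4.10]{KK}.

\begin{corollary}
If $(A,B)$ is locally or globally rigid, then it satisfies condition (i) of
Theorem~\ref{thm:zeros}. Moreover, $c\geq r^2-r+1$ or
$\Krank(Z_{(A,B)})<\min(c,r^2-r)$.
\end{corollary}

\begin{proof}
If (i) fails, the proof of Theorem~\ref{thm:zeros} gives a solution
$D=\pm e_ie_j^T$ of~\eqref{eq:flex}. As $D^2=0$, the inverse of $I+tD$ is
$I-tD$. So $I+tD$ is feasible for small $t>0$, contrary to local rigidity. The
second claim follows from Theorems~\ref{thm:main} and~\ref{thm:zeros}(ii).
\end{proof}

Krone and Kubjas also show that a locally rigid factorization becomes globally
rigid when suitable positive rows and columns are
appended~\cite[Corollary~4.7]{KK}. We use their idea of appending vectors close
to the unit vectors, with a compactness argument in place of their nested
cones. Let $\mathbf 1\in\R^r$ be the all-ones vector. For $0<\varepsilon<1$,
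the matrix
\[
  S_\varepsilon=(1-\varepsilon)I+\frac{\varepsilon}{r}\,\mathbf 1\mathbf 1^T
\]
is strictly positive and invertible, and $\mathbf 1^TS_\varepsilon=\mathbf 1^T$.

\begin{proposition}
If $(A,B)$ is locally rigid, then the factorization with factors
$\begin{pmatrix}A\\ S_\varepsilon\end{pmatrix}$ and
$\begin{pmatrix}B& S_\varepsilon\end{pmatrix}$ is globally rigid for all small
$\varepsilon>0$.
\end{proposition}

\begin{proof}
Suppose not. Then along a sequence $\varepsilon\to0$ there are matrices
$C_\varepsilon$, feasible for $(A,B)$ and not scaled permutation matrices, with
\[
  X_\varepsilon=S_\varepsilon C_\varepsilon\geq0,\qquad
  Y_\varepsilon=C_\varepsilon^{-1}S_\varepsilon\geq0.
\]
Since $X_\varepsilon$ has no zero column, we can scale the columns of
$C_\varepsilon$ so that $\mathbf 1^TX_\varepsilon=\mathbf 1^T$. Then
$\mathbf 1^TY_\varepsilon=\mathbf 1^TX_\varepsilon Y_\varepsilon
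=\mathbf 1^TS_\varepsilon^2=\mathbf 1^T$. Both sequences are therefore bounded,
and along a subsequence they tend to nonnegative matrices $X,Y$ with $XY=I$.
The matrix $X$ maps the nonnegative orthant bijectively onto itself, so it
permutes the coordinate rays. Its column sums are $1$, so it is a permutation
matrix. Now $C_\varepsilon X^{-1}=S_\varepsilon^{-1}X_\varepsilon X^{-1}$ is
feasible for $(A,B)$ and tends to $I$. By local rigidity it is eventually
diagonal, which contradicts the choice of $C_\varepsilon$.
\end{proof}

\section{Completely positive factorizations}\label{sec:cp}

We end with the symmetric version of the main
theorem~\cite[Proposition~6.9]{KK}. Let $M=AA^T$, where
$A\in\R^{n\times r}_{\geq0}$ has rank $r$ and $c$ zeros. The $n\times r$
matrices $A'$ with $A'A'^T=M$ are the matrices $AC$ with $C$ orthogonal. The
factor $A$ is \emph{locally rigid} if it is isolated among the nonnegative
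ones.

In this section $V$ is the space of skew-symmetric $r\times r$ matrices, and
$d=\binom r2$. If the $k$th zero is $A_{ij}$, put
$z_k=\frac12(a_ie_j^T-e_ja_i^T)\in V$, so that $\inner{z_k,D}=(AD)_{ij}$ for
all $D\in V$. Let $Z_A$ be the matrix with columns $z_1,\dots,z_c$. The factor
$A$ is \emph{infinitesimally rigid} if \eqref{eq:flex}, read with this
notation, has no solution.

\begin{theorem}
An infinitesimally rigid factor $A$ is locally rigid. The converse holds if
$\Krank(Z_A)=\min\bigl(c,\binom r2\bigr)$.
\end{theorem}

\begin{proof}
If $A$ is not locally rigid, there are orthogonal matrices $I+D_s\to I$ with
$D_s\neq0$ and $A+AD_s\geq0$. Let $D$ be a limit point of $D_s/\|D_s\|$. It is
skew-symmetric because $D_s+D_s^T=-D_s^TD_s$, and $AD$ is nonnegative at the
zeros of $A$. So $D$ solves~\eqref{eq:flex}.

Conversely, assume the rank condition and let $D$ solve~\eqref{eq:flex}. The
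proof of Proposition~\ref{prop:curve}, with the second factor omitted, gives
$E\in V$ such that $C=\exp(t^2D+t^3E)$ satisfies $C\neq I$ and $AC>0$ for all
small $t>0$. The exponential of a skew-symmetric matrix is orthogonal, so $A$
is not locally rigid.
\end{proof}

\end{document}
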